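\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Over-damped penalty and Moreau's rule]{Over-damped penalty and Moreau's rule in domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the over-damped penalty approximation of the motion of a material point, under an exterior force, in a domain of $\R^n$ with curved faces and convex corners. Paoli and Schatzman conjectured that its limit obeys Moreau's rule for inelastic impacts. We prove this under explicit conditions on the way a corner is reached, and we show that it can fail without them. For free motion in convex polyhedra, the conjecture holds for all data if and only if $n\le3$.

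The proofs combine blow-up arguments with a bound on the total reaction by the square root of the dissipated energy.
\end{abstract}

\maketitle

\section{Introduction}

When a rigid wall is replaced by a stiff spring, one wants to know which impact law survives as the stiffness tends to infinity. Without damping, the limit conserves energy; see \cite{Sch78} and \cite{BP83}. With a suitably scaled damping, and for a convex set of constraints with smooth boundary, Paoli and Schatzman \cite{PS93} obtained Newton's law of restitution.

The same authors treated a corner in \cite{PS01}; see also \cite{PS02}. They consider a free point in a plane angle, which first strikes a side away from the vertex, and they prove that the limit of the over-damped approximation obeys Moreau's rule \cite{Mor83}. They make two conjectures: the result should persist with an exterior force and curved, possibly non convex, sides; and it should persist in higher dimension.

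Other work on the limiting problem follows different routes. Ballard \cite{Bal00} proved existence and uniqueness for analytic data. Paoli \cite{Pao04,Pao05} obtained continuous dependence, and the impact law for the limit of a time-stepping scheme, under a condition on the angles between the faces. Bernicot and Venel \cite{BV} study such schemes for prox-regular sets. To our knowledge, the two conjectures have remained open.

Here we decide both of them. The motion described in \cite{PS01}, a first impact followed by sliding into a corner, does extend to curved faces, to forces $f(t,x)$ and to every dimension. Without restrictions, both conjectures are false. We give a geometric condition under which any later impact obeys Moreau's rule, and we find exactly the dimensions in which free motion in a polyhedron needs no condition.

\section{The problem and the plan of the proofs}

Let $K\subset\R^n$ be closed. We assume that each $x_0\in K$ is the center of a ball $V$ such that
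\[
K\cap V=\{x\in V: g_i(x)\le0,\ i\in I\},\qquad g_i(x_0)=0 .
\]
Here $I$ is finite, the $g_i$ are $C^3$, and the $\nu_i=\nabla g_i(x_0)$ are unit vectors. Either the $\nu_i$ are linearly independent, or the $g_i$ are affine and $K\cap V$ has interior points. This covers convex polyhedra, and plane domains bounded by smooth arcs meeting at convex corners.

For $J\subset I$, let $E_J$ and $N_J$ be the subspace and the convex cone generated by the $\nu_i$, $i\in J$, and let $M_J=\{g_i=0,\ i\in J\}$. The normal cone is $N_K(x_0)=N_I$, and the tangent cone $T_K(x_0)$ is its polar.

Near $K$, the projection $P_K$ is single valued and locally Lipschitz \cite{Fed}. Let $d$ be the distance to $K$; put $\nu=(x-P_Kx)/d$ outside $K$ and $\nu=0$ in $K$. With $\ve=k^{-1/2}$, the approximation of \cite{PS01}, with a force added, is
\begin{equation}\label{pen}
\ddot u_k+F\nu(u_k)=f(t,u_k,\dot u_k),\qquad
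F=\frac{2\alpha\dot d}{\ve}+\frac d{\ve^2},\qquad d=d(u_k),
\end{equation}
on $[0,T]$, with $u_k(0)=u_0\in K$ and $\dot u_k(0)=v_0$. The force is continuous, with $|f|\le C(1+|x|+|v|)$. We assume $\alpha\ge1$, so critical damping is allowed.

A solution is a $C^{1,1}$ function satisfying \eqref{pen} almost everywhere. Filippov solutions have this property, since $\dot u_k\perp N_K(u_k)$ at almost every time at which $u_k\in K$. Thus solutions exist, and $u_k$ may be any of them. We denote by $\xi_2\le\xi_1<0$ the roots of $\xi^2+2\alpha\xi+1$, and by $y$ the solution of
\[
y''+2\alpha y'+y=0,\qquad y(0)=0,\quad y'(0)=1 .
\]
It is positive on $(0,\infty)$ and decays exponentially.

A \emph{Moreau motion} is a Lipschitz path $u$ in $K$ such that $\dot u$ has bounded variation, the measure $f\,dt-d\dot u$ has its density in $N_K(u)$, and Moreau's rule
\begin{equation}\label{moreau}
\dot u(t+)=P_{T_K(u(t))}\,\dot u(t-)
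\end{equation}
holds at all times; by convention $\dot u(0-)=v_0$.

If $v\perp E_J$, the \emph{pressure} on $M_J$ is the vector $\phi_J\in E_J$ defined by
\[
\nu_i\cdot\phi_J=\nu_i\cdot f(t,x_0,v)+D^2g_i(x_0)(v,v),\qquad i\in J .
\]
It is the force exerted on the walls by a point held on $M_J$. We call it \emph{positive} if it lies in the relative interior of $N_J$.

An \emph{impact} is a time $t_0$ at which $v=\dot u(t_0-)\notin T_K(x_0)$, where $x_0=u(t_0)$. Let $J=\{i\in I:\nu_i\cdot v=0\}$ be the set of constraints tangent to $v$. An impact at $t_0>0$ is \emph{regular} in either of the following cases:
\begin{itemize}
\item[(a)] $I=J\cup\{j\}$, and $\nu_i\cdot\nu_j\ge0$ for all $i\in J$;
\item[(b)] $\dim E_I=\dim E_J+1$, $u$ lies in $M_J$ just before $t_0$, and $\phi_J$ is positive.
\end{itemize}
Impacts at smooth points are regular. In the plane, so is a tangential arrival at an obtuse or right corner, and an arrival at any corner by sliding with positive pressure.

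The force $F$ changes sign, so that even a bound on the total reaction is not obvious; we prove one in Section \ref{s:R}. Section \ref{s:layer} shows that \eqref{moreau} holds whenever the point arrives within $o(\ve)$ of the faces which carry Moreau's impulse. Section \ref{s:pin} shows that a positive pressure keeps the point within $O(\ve^2)$ of $M_J$. We then obtain the following results.

\begin{itemize}
\item Every limit of the $u_k$ solves the equations of unilateral motion away from its impacts, and obeys \eqref{moreau} at each regular impact (Theorem \ref{t:limit}).
\item For analytic data, the whole family converges to the Moreau motion if the latter has only regular impacts and no multiple release (Theorem \ref{t:conv}).
\item After a first impact on a face followed by sliding, \eqref{moreau} holds at a corner of any codimension reached transversally, even with zero pressure, provided that $f=f(t,x)$ (Theorem \ref{t:slide}).
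\item For free motion in a polyhedron, convergence holds for all data until impacts accumulate, and for all time if $n\le3$ (Theorem \ref{t:free}). It can fail if $n\ge4$ (Theorem \ref{t:four}).
\item In a plane angle with an analytic force, \eqref{moreau} can fail at each kind of impact excluded by (a) and (b): an arrival transversal to both sides, and a tangential arrival at an acute corner (Proposition \ref{t:plane}).
\end{itemize}

We leave one question open: we do not know whether multiple releases, which are defined in Section \ref{s:an}, must really be excluded in Theorem \ref{t:conv}.

\section{Equations of the motion near a corner: the total reaction}\label{s:R}

We drop the index $k$ when no confusion can arise. Positive constants $C,c$ do not depend on $k$. Put
\[
D(s,t)=\int_s^t\frac{2\alpha\dot d^2}{\ve},\qquad
R(s,t)=\int_s^t\Bigl(\frac{|\dot d|}{\ve}+\frac d{\ve^2}\Bigr).
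\]
Multiplying \eqref{pen} by $\dot u$ and using Gronwall's lemma, we get $|\dot u|+d/\ve+D(0,T)\le C$.

Fix $x_0$. We shrink $V$ so that $|\nabla g_i|\le2$, each subfamily of the $\nabla g_i$ has constant rank, and some vector $\zeta$ satisfies $\zeta\cdot\nabla g_i\le-1$ for all $i$. A constraint $i$ is \emph{active} when $g_i(P_Ku)=0$; then $|g_i(u)|\le2d$. Outside $K$, $\nu$ is a nonnegative combination of the active $\nabla g_i(P_Ku)$, so $\nu\cdot\zeta\le-1/2$. A \emph{$J$-interval} is a time interval on which $u$ and $P_Ku$ stay in $V$, and inside which only constraints of $J$ are active.

Let $\Pi(x)$ be the orthogonal projection on the span of the $\nabla g_i(x)$, $i\in J$, and put
\[
w=\Pi(u)\dot u,\qquad e=\bigl(|w|^2+d^2/\ve^2+\ve^2\bigr)^{1/2},\qquad
\Phi_J(t,x,v)=\Pi f+(D\Pi(x)v)v .
\]
Differentiating $\Pi^2=\Pi$ and $\Pi\nabla g_i=\nabla g_i$ shows that $\Phi_J$ is the pressure when $x\in M_J$ and $\Pi v=0$.

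On a $J$-interval we have $|\nu-\Pi(u)\nu|\le Cd$. Hence $w\cdot\nu=\dot d+O(d)$, $|\dot d|\le Ce$ and $|F|d\le Ce^2$. It follows that
\begin{gather}
\dot w=\Phi_J-F\nu+O(e^2),\qquad \frac d{dt}(\dot u-w)=f-\Phi_J+O(e^2),\label{w}\\
e\dot e=-2\alpha\dot d^2/\ve+w\cdot\Phi_J+O(e^2).\label{e}
\end{gather}
In particular $\dot e\le C$. So, if $v\perp E_J$ and $[s,t]$ is a $J$-interval,
\begin{equation}\label{stab}
|\dot u(t)-v|+\frac{d(t)}\ve\le C\Bigl(|\dot u(s)-v|+\frac{d(s)}\ve+|u(s)-x_0|+\ve+t-s\Bigr).
\end{equation}

The next estimate is modelled on those for products of projections onto finitely many subspaces \cite{Mes,GT}, and is proved by a similar induction.

\begin{proposition}\label{p:R}
On any $J$-interval $[s,t]$,
\[
R(s,t)\le C\delta(s,t),\quad\text{where}\quad
\delta(s,t)=\sqrt{D(s,t)}+\frac{d(s)}\ve+t-s+\ve .
\]
\end{proposition}

\begin{proof}
Write $\delta=\delta(s,t)$, and note that
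\begin{equation}\label{var}
|\dot u(r)-\dot u(s)|+d(r)/\ve\le C\bigl(R(s,r)+r-s\bigr)+d(s)/\ve .
\end{equation}
We argue by induction on the cardinality of $J$. If $J$ is empty, $R=0$.

\emph{First case: $t-s\le L\ve$.} The Cauchy--Schwarz inequality gives $\int|\dot d|/\ve\le\sqrt{LD}$. Hence $d/\ve\le d(s)/\ve+\sqrt{LD}$ and $R\le C_L\delta$.

\emph{Second case: $e(s)\ge M\delta$, with $M$ large.} Then $|w(s)|\ge(M-1)\delta$. So for some $i\in J$, the function $\gamma=g_i(u)$ satisfies $|\dot\gamma(s)|\ge c(M-1)\delta$. Let $r_1$ be the first time in $[s,t]$ at which $i$ is active, let $r_2=\min(r_1+\ve,t)$, and let $r_3$ be the first time in $[r_2,t]$ at which $i$ is active. We take these times equal to $t$ if there is none.

Apply the induction hypothesis on $[s,r_1]$ and $[r_2,r_3]$, and the first case on $[r_1,r_2]$. With \eqref{var}, this gives
\[
R(s,r_3)\le C\delta,\qquad d\le C\ve\delta\ \text{ and }\ |\dot\gamma-\dot\gamma(s)|\le C\delta\ \text{ on }[s,r_3],
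\]
where $C$ does not depend on $M$. If $r_3<t$, then $|\gamma|\le C\ve\delta$ at both $r_1$ and $r_3$, whereas $|\gamma(r_3)-\gamma(r_1)|\ge(c(M-1)-C)\ve\delta$. We fix $M$ so large that this is impossible. Then $r_3=t$.

\emph{Third case: $e(s)<M\delta$.} Let $L\ge1$ be large and $\theta=1/(6M\sqrt L)$. Put $s_0=s$ and $e_j=e(s_j)$. Let $s_{j+1}=s_j+h_j$ be the first time at which
\[
\sqrt{D(s_j,s_{j+1})}+h_j=\theta e_j ,
\]
or $t$ if there is none. On $[s_j,s_{j+1}]$ we have $e\le Ce_j$ and $\delta(s_j,s_{j+1})\le3e_j$.

We claim that one of the first two cases applies on this interval. The second applies if $\ve$ and $d(s_j)/\ve$ are both at most $e_j/3M$. If $\ve>e_j/3M$, then $h_j\le\ve$. Suppose finally that $d(s_j)/\ve>e_j/3M$ and $h_j>L\ve$. On $[s_j,s_j+L\ve]$ we have $\int|\dot d|/\ve\le e_j/6M$, hence $d/\ve\ge e_j/6M$. Integrating the scalar product of the first equation \eqref{w} with $\zeta$ gives $Le_j/12M\le Ce_j$, with $C$ independent of $L$. We fix $L$ so large that this is impossible.

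Thus $R(s_j,s_{j+1})\le Ce_j$. Except on the last interval, $D(s_j,s_{j+1})\ge\theta^2e_j^2-2\theta e_jh_j$, so \eqref{e} yields $e_{j+1}\le(1-\theta^2)e_j+Ch_j$. Therefore $\sum e_j\le C(e(s)+t-s)\le C\delta$. As $e_j\ge\ve$, the intervals are finite in number, and the proof is complete.
\end{proof}

A finite covering gives $R(0,T)\le C$. So the $\dot u_k$ are bounded in $BV$, and $d/\ve\to0$ in $L^1$. From any sequence we can extract a subsequence such that $u_k\to u$ uniformly, $\dot u\in BV$, and almost every $t$ is \emph{good}: $\dot u$ is continuous at $t$, $\dot u_k(t)\to\dot u(t)$ and $d(u_k(t))/\ve\to0$. We call such a $u$ a \emph{limit}.

\section{The boundary layer at an impact}\label{s:layer}

\begin{lemma}\label{l:follow}
Let $v\in T_K(x_0)$ and let $J$ be the set of constraints tangent to $v$. There is $\eta_0>0$ such that $[s,s+\eta_0]$ is a $J$-interval whenever, at time $s$,
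\[
|u-x_0|+|\dot u-v|+d/\ve+\ve\le\eta_0,\qquad g_i(u)+2d<0\quad(i\in I\setminus J).
\]
\end{lemma}

\begin{proof}
As long as only constraints of $J$ are active, \eqref{stab} shows that the derivative of $g_i(u)+2d$ is at most $\nu_i\cdot v+C\eta_0<0$ for $i\notin J$. So $g_i(P_Ku)\le g_i(u)+2d$ remains negative.
\end{proof}

\begin{lemma}\label{l:layer}
Let $t_k\to t_0$, $u_k(t_k)\to x_0$, $\dot u_k(t_k)\to v$ and $d(u_k(t_k))=o(\ve)$. Write $v=v_T+v_N$, with $v_T=P_{T_K(x_0)}v$. Assume that $v_N$ is a nonnegative combination of normals $\nu_i$ for which $g_i(u_k(t_k))=o(\ve)$. Then for every $\eta>0$ there are $\tau,h>0$ such that, for large $k$,
\[
|\dot u_k-v_T|+d/\ve\le\eta\quad\text{on }[t_k+\tau\ve,\,t_k+h].
\]
In particular, every limit satisfies $\dot u(t_0+)=v_T$.
\end{lemma}

\begin{proof}
Let $U_k(\tau)=(u_k(t_k+\ve\tau)-u_k(t_k))/\ve$. The $U_k''$ are bounded. Along a subsequence, $U_k\to U$ in $C^1_{\rm loc}$ and $-g_i(u_k(t_k))/\ve\to b_i\in[0,\infty]$. The sets $(K-u_k(t_k))/\ve$ converge to the convex set $K_\infty=\{X:\nu_i\cdot X\le b_i\}$, and distances and nearest points converge with them. So, while $U\notin K_\infty$,
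\begin{equation}\label{cone}
U''+(2\alpha\,\nu\cdot U'+d)\nu=0,
\end{equation}
where $d$ and $\nu$ now refer to $K_\infty$. Moreover $U(0)=0$ and $U'(0)=v$.

Suppose $v_N\ne0$. By hypothesis $v_N\cdot X\le0$ on $K_\infty$, and $K_\infty\supset T_K(x_0)$. Hence $U\notin K_\infty$ for small $\tau>0$. Also, the projection of
\[
\bar U(\tau)=\tau v_T+y(\tau)v_N
\]
on $K_\infty$ is $\tau v_T$, so $\bar U$ solves \eqref{cone}. As $1-P_{K_\infty}$ is $1$-Lipschitz,
\begin{equation}\label{nu}
|\nu(U)-\nu(\bar U)|\le\frac{2|U-\bar U|}{y|v_N|}.
\end{equation}
On bounded intervals, $\Delta=U-\bar U$ therefore satisfies $|\Delta''|\le C(|\Delta'|+|\Delta|/\tau)$. Since $|\Delta|\le\tau\sup_{[0,\tau]}|\Delta'|$, Gronwall's lemma gives $U=\bar U$ for all $\tau\geq0$. For large $\tau$, the quantity $|U'-v_T|+d$ is as small as we please, and $\nu_i\cdot U+2d<0$ whenever $\nu_i\cdot v_T<0$.

If $v_N=0$, the same two properties hold for small $\tau>0$, because $U=\tau v+O(\tau^2)$. In both cases we conclude by Lemma \ref{l:follow} and \eqref{stab}.
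\end{proof}

\section{The asymptotics of persistent contact}\label{s:pin}

Define $z=z_J\in E_J$ by $\nu_i\cdot z=g_i(u)$ for $i\in J$, and put
\[
\ell=e^2+|z|,\qquad \cC_J=\{Z\in E_J:\nu_i\cdot Z\le0,\ i\in J\}.
\]
As $u\to x_0$ we have $\dot z=w+o(|w|)$. For $J'\subset J$, the vectors $z_{J'}$ and $\phi_{J'}$ are the orthogonal projections of $z_J$ and $\phi_J$ on $E_{J'}$.

We say that $J$-intervals $W_k$, of lengths $h_k\to0$, are \emph{quiet} if $(t,u_k,\dot u_k)$ tends to some $(t_0,x_0,v)$ uniformly on $W_k$, and $\sup_{W_k}\ell=o(h_k^2)$. Then $v\perp E_J$; let $\phi=\phi_J$ be the corresponding pressure.

\begin{proposition}\label{p:pin}
If the $W_k$ are quiet, then $\phi\in N_J$. If moreover $\phi$ is positive, then $\ell=O(\ve^2)$ at the right end of $W_k$.
\end{proposition}

\begin{proof}
We use induction on the cardinality of $J$, the empty case being trivial. Assume that either $\phi\notin N_J$ or $\phi$ is positive. By \eqref{e}, the function $H=e^2/2-\phi\cdot z$ satisfies on $W_k$
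\begin{equation}\label{H}
\dot H=-2\alpha\dot d^2/\ve+o(e),\qquad |H|\le C\ell .
\end{equation}

\emph{Step 1: motions without dissipation.} Let $\ve\ll r_k\to0$. Suppose that, for each $S$ and for large $k$, the interval $[s_k-Sr_k,s_k+Sr_k]$ lies in $W_k$, that $\ell\le2r_k^2$ on it, and that its dissipation $D$ is $o(r_k^2)$. We claim that $\ell(s_k)=o(r_k^2)$.

On these intervals Proposition \ref{p:R} gives $R=O(r_k)$, so the mean value of $d/\ve$ is $O(\ve)=o(r_k)$. Restarting Proposition \ref{p:R} and \eqref{var} from times at which $d/\ve=o(r_k)$, we find that $d/\ve=o(r_k)$ uniformly, and that $|w(t)-w(s)|\le C|t-s|+o(r_k)$. So a subsequence of $z(s_k+r_k\sigma)/r_k^2$ converges in $C^1_{\rm loc}(\R)$ to a bounded function $Z(\sigma)\in\cC_J$ with Lipschitz derivative.

Let $J(\sigma)=\{i\in J:\nu_i\cdot Z(\sigma)=0\}$. Near a given $\sigma$, the other constraints are inactive for large $k$, so the distance from $\nu$ to $E_{J(\sigma)}$ tends to $0$. Since $R=O(r_k)$, \eqref{w} shows that
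\begin{equation}\label{span}
Z''-\phi\ \text{ takes its values in }E_{J(\sigma)}\text{ near }\sigma .
\end{equation}
Also $Z''(\sigma)\perp E_{J(\sigma)}$ almost everywhere. Thus $\phi\cdot Z''=|Z''|^2$. The function $\phi\cdot Z$ is convex and bounded on $\R$, hence constant. So $Z''=0$, $Z$ is constant, and $\phi\in E_{J'}$ with $J'=J(\sigma)$.

Suppose $Z\ne0$. Then $J'\ne J$ and $\phi\cdot Z=0$, which is impossible if $\phi$ is positive. Moreover the $[s_k,s_k+r_k]$ are quiet $J'$-intervals. By induction $\phi=\phi_{J'}\in N_{J'}\subset N_J$, which excludes the other case. So $Z=0$, and the claim follows.

\emph{Step 2: choice of a scale.} Let $t_k^*$ be any point in the middle third of $W_k$ if $\phi\notin N_J$, and the right end of $W_k$ if $\phi$ is positive. We show that $\ell(t_k^*)=O(\ve^2)$.

Otherwise $\ell(t_k^*)\gg\ve^2$ along a subsequence. Choose $S_k\to\infty$ with $S_k\sup\sqrt\ell=o(h_k)$. Let $t_k$ maximize $\sqrt{\ell(t)}-|t-t_k^*|/S_k$ on $W_k$, and put $r_k=\sqrt{\ell(t_k)}$. Then
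\[
r_k\gg\ve,\qquad |t_k-t_k^*|\le S_kr_k=o(h_k),\qquad \sqrt{\ell(t)}\le r_k+|t-t_k|/S_k .
\]
By \eqref{H} and Helly's theorem, a subsequence of $H(t_k+r_k\sigma)/r_k^2$ converges pointwise to a bounded nonincreasing function $H_\infty$. It is defined on $\R$ if $\phi\notin N_J$, and at least on $(-\infty,0]$ if $\phi$ is positive. Its decrements are the limits of $D/r_k^2$.

Since $H_\infty$ has a limit at $-\infty$, Step 1 applies to $s_k=t_k+r_k\sigma_k$ when $\sigma_k\to-\infty$ slowly enough. Hence $H_\infty(-\infty)=0$. If $\phi$ is positive, then $-\phi\cdot z\ge c|z|-Cd$, so $H_\infty(0)>0$: a contradiction. If $\phi\notin N_J$, we find likewise $H_\infty(+\infty)=0$. Then $H_\infty=0$, and Step 1 applies to $s_k=t_k$. This contradicts $\ell(t_k)=r_k^2$.

\emph{Step 3: the sign of the pressure.} It remains to exclude $\phi\notin N_J$. In that case $\ell\le C\ve^2$ on the middle third of $W_k$. There, \eqref{H} gives $D=o(\ve h_k)$, whence $\int|\dot d|/\ve=o(h_k)$. Averaging \eqref{w}, we see that $\phi$ is the limit of the mean values of $\nu d/\ve^2$. But $d/\ve^2$ is bounded, and the distance from $\nu$ to $N_J$ tends to $0$. So $\phi\in N_J$, a contradiction.
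\end{proof}

\section{The limit and Moreau's rule}

\begin{theorem}\label{t:limit}
Let $u$ be any limit. Then $\dot u$ is the sum of a Lipschitz function and of a jump function of bounded variation, it jumps only at impacts, and
\[
f(t,u,\dot u)-\ddot u\in N_K(u)\quad\text{almost everywhere}.
\]
Moreau's rule holds at $t=0$ and at every regular impact. In particular, a limit whose impacts in $(0,T)$ are all regular is a Moreau motion.
\end{theorem}

\begin{proof}
The rule at $t=0$ is Lemma \ref{l:layer} with $t_k=0$. Let $0<t_0<T$, $x_0=u(t_0)$, $v=\dot u(t_0-)$, and let $J$ be the set of constraints tangent to $v$. The other constraints satisfy $\nu_i\cdot v>0$, so that $g_i(u)<0$ on some interval $[t_0-h,t_0)$. Let $t_k$ be the first time after $t_0-h$ at which one of them is active for $u_k$, or $t_0+h$ if that is earlier. Then $\liminf t_k\ge t_0$, and we may use \eqref{stab} up to $t_k$, starting from good times which increase to $t_0$.

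\emph{Times without impact.} If $J=I$, we get $|\dot u(t)-v|\le C(t-t_0)$ for small $t-t_0>0$. So $\dot u$ is continuous at $t_0$, and its derivative there is not infinite. By de la Vall\'ee Poussin's theorem \cite[Ch.~IV, \S9]{Saks}, the continuous singular part of a function of bounded variation is carried by the points where the derivative is infinite. So this part vanishes for $\dot u$.

\emph{Regular impacts.} If $J\ne I$, then $t_k\to t_0$, since otherwise \eqref{stab} would make $u$ leave $K$. Also $\dot u_k(t_k)\to v$ and $d(u_k(t_k))=o(\ve)$. The constraint $j$ which becomes active therefore satisfies $g_j(u_k(t_k))=o(\ve)$.

In case (a), $v_N=(v\cdot\nu_j)\nu_j$, and Lemma \ref{l:layer} applies. In case (b), $e\to0$ at good times before $t_0$, and $\dot e\le C$. Hence $\ell\to0$ uniformly on $[t_0-h/2,t_k]$, if $h$ is small. So the intervals $[t_k-h_k,t_k]$ are quiet when $h_k\to0$ slowly enough. Proposition \ref{p:pin} gives $g_i(u_k(t_k))=O(\ve^2)$ for $i\in J$. By the condition on dimensions, every $g_i$ is a linear combination of these and of $g_j$. Lemma \ref{l:layer} applies again.

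\emph{The inclusion.} The function $w=\Pi(u)\dot u$ attached to $I$ vanishes at each time without impact at which $u\in M_I$, and countably many pairs $(V,I)$ suffice. So at almost every $t_0$, $\dot u$ is differentiable and $w(t_0)=\dot w(t_0)=0$. The limit of the second equation \eqref{w} then gives $f-\ddot u=\phi_I$ at $t_0$, which is bounded. Moreover $w=o(h)$ and $z=o(h^2)$ on $[t_0-h,t_0+h]$. Using good times and $\dot e\le C$, we see that the $[t_0,t_0+h_k]$ are quiet when $h_k\to0$ slowly enough. So $\phi_I\in N_I$ by Proposition \ref{p:pin}.
\end{proof}

\section{The case of analytic data}\label{s:an}

In this section, $f$ and the $g_i$ are real analytic, and the $\nu_i$ are independent. Ballard \cite{Bal00} proved that, under these assumptions, two Moreau motions with the same initial data coincide. This does not yet identify the limits: a limit could leave the Moreau motion through irregular impacts accumulating from the right.

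Consider a state $(t_0,x_0,v)$ with $v\in T_K(x_0)$, and let $J$ be the set of constraints tangent to $v$. Put
\[
a=P_{\cC_J}\phi_J,\qquad J'=\{i\in J:\nu_i\cdot a=0\}.
\]
Let $\hat u$ be the motion held on $M_{J'}$ which starts from this state, and let $\sum_{i\in J'}\lambda_i(t)\nabla g_i(\hat u(t))$ be its pressure. The $\lambda_i$ are analytic, and $\lambda_i(t_0)\ge0$ because $\phi_{J'}=\phi_J-a\in N_{J'}$.

We call the state a \emph{multiple release} if at least two of the $\lambda_i$ vanish at $t_0$ and one of them then becomes negative. In the plane, this can happen only at rest in a corner, at a time when the force vanishes.

\begin{theorem}\label{t:conv}
Let $\bar u$ be the Moreau motion on $[0,T]$. Assume that its impacts in $(0,T)$ are regular, and that no state $(t,\bar u(t),\dot{\bar u}(t+))$ is a multiple release. Then $u_k\to\bar u$ uniformly on $[0,T]$.
\end{theorem}

If $u_0$ is interior, then $u_k=\bar u$ until the first contact, which we may take as the initial time; that contact may thus occur at any corner. The proof depends on a lemma whose main point, the convexity of $\sqrt r$, is borrowed from Sundman's inequality in celestial mechanics; see \cite{McG}.

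\begin{lemma}\label{l:rel}
If a limit satisfies $u(t_0)=x_0$ and $\dot u(t_0+)=v$, then $z_J=h^2a/2+o(h^2)$ at time $t_0+h$.
\end{lemma}

\begin{proof}
Take $t_0=0$ and $\phi=\phi_J$. Compact intervals just to the right of $0$ are $J$-intervals for large $k$. Passing to the limit in \eqref{e} and in Proposition \ref{p:R}, we get $|w|\le Ct$, $|w|^2/2\le\phi\cdot z+o(t^2)$, and $\limsup_k R(s,t)\le Ct$ for good times $0<s<t$.

Call \emph{profile} any locally uniform limit $Z(\sigma)$ of $z(h_j\sigma)/h_j^2$ with $h_j\to0$. The derivatives are bounded in $BV_{\rm loc}$ and may be assumed to converge almost everywhere. A profile takes its values in $\cC_J$ and satisfies $|Z'|^2/2\le\phi\cdot Z$. It also satisfies \eqref{span} in the sense of measures, so $Z\cdot(Z''-\phi)=0$. With $r=|Z|$, we obtain
\[
(r^2/2)''=|Z'|^2+\phi\cdot Z\ge\tfrac32|Z'|^2,\qquad
(\sqrt r)''\ge\tfrac34r^{-3/2}\bigl(|Z'|^2-r'^2\bigr)\quad\text{where }r>0 .
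\]
So $\sqrt r$ is convex, and it is linear only if $Z=\sigma^2b/2$ for some $b\in\cC_J$.

In the latter case, let $J''=\{i\in J:\nu_i\cdot b=0\}$. By \eqref{span}, $\phi-b=\phi_{J''}$. Since $\dot e\le C$, the $[h_j,2h_j]$ are quiet $J''$-intervals for $u_{k(j)}$, if $k(j)$ is large enough. Proposition \ref{p:pin} gives $\phi-b\in N_{J''}$, that is, $b=a$.

For a general profile, the limits of $Z(s\sigma)/s^2$ as $s\to0$ are profiles for which $\sqrt r$ is linear. Hence $(\sqrt r)'(0+)=\sqrt{|a|/2}$. But $r'^2/2\le\phi\cdot Z\le|a|r$, so $(\sqrt r)'\le\sqrt{|a|/2}$ everywhere. By convexity $\sqrt r$ is linear, and $Z=\sigma^2a/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Let $u$ be a limit, and let $[0,t_0]$ be the largest interval on which $u=\bar u$. Suppose $t_0<T$. By Theorem \ref{t:limit}, $\dot u(t_0+)=\dot{\bar u}(t_0+)$. It suffices to show that $u$ has no impact just after $t_0$, for then Ballard's theorem gives a contradiction. We take $t_0=0$ and adapt the weighted energy argument of \cite{Bal00}.

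By Lemma \ref{l:rel}, only constraints of $J'$ can vanish along $u$ for small $t>0$. Let $w$ be attached to $J'$, and put
\[
a_i=-g_i(u),\qquad 2\mathcal E=|w|^2+|u-\hat u|^2+|\dot u-w-\dot{\hat u}|^2,\qquad H=\mathcal E+\sum\lambda_ia_i .
\]
We have $\ddot{\hat u}=f-\Phi_{J'}$ and $w\cdot\nabla g_i(u)=-\dot a_i$. So the limits of \eqref{w} and \eqref{e} give $H=O(t^2)$ and $dH\le(C\mathcal E+\sum\dot\lambda_ia_i)\,dt$. For any $\gamma>0$ and small $t$, it follows that
\begin{equation}\label{weight}
d(t^{-\gamma}H)\le t^{-\gamma}\sum(\dot\lambda_i-\gamma\lambda_i/t)a_i\,dt .
\end{equation}
The $i$-th term is nonpositive if $\lambda_i\equiv0$, if $\lambda_i>0$ vanishes at $0$ to an order less than $\gamma$, or if $\lambda_i<0$ vanishes to an order greater than $\gamma$.

Suppose first that all the $\lambda_i$ are nonnegative for small $t$, so that $H\ge\mathcal E$. If $H=O(t^m)$ for an integer $m\ge2$, then $a_i=O(t^{m/2+1})$, and \eqref{weight} with $\gamma=m-1/2$ gives $H=O(t^{m+1})$. For large $m$ all the terms are nonpositive. So $H=0$, and there is no impact.

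Otherwise one multiplier $\lambda_j$ vanishes at $0$ and becomes negative, while the others are positive at $0$. With $\gamma=1/2$ we get $H\le0$. Thus, whenever $a_j=0$, the left and right limits of $\mathcal E$ vanish: there is no impact, and $u$ is on $M_{J'}$ with tangent velocity. On each component of $\{a_j>0\}$, only the constraints of $J'\setminus\{j\}$ matter, and their pressure is positive by continuity. The first case, applied from the left end of the component and then by continuation, shows that there is no impact there either.
\end{proof}

\section{The case of a first sliding phase}

We now treat the situation of \cite{PS01}, where the pressure may vanish.

\begin{theorem}\label{t:slide}
Let $f=f(t,x)$ be Lipschitz in $x$. Let $u_0$ be a smooth point of $\partial K$, and let $v_0$ point outward or be tangent. Let $\bar u$ be the motion held on that face, starting with the tangential part of $v_0$. Assume that $\bar u$ passes through smooth points, with nonnegative pressure, until a time $t_0<T$ at which it reaches a corner $x_0$, transversally to the other faces. Then $|u_k-\bar u|\le C\ve$ on $[0,t_0]$, and every limit obeys Moreau's rule at $t_0$.
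\end{theorem}

We use the following formulas. If $\ddot\rho+2\alpha\dot\rho/\ve+\rho/\ve^2=\lambda$ and $\rho(s)=0$, then
\begin{align}
\rho(t)&=\ve\dot\rho(s)\,y\Bigl(\frac{t-s}\ve\Bigr)+\ve\int_s^ty\Bigl(\frac{t-r}\ve\Bigr)\lambda(r)\,dr,\label{duh}\\
\dot\rho(t)-\frac{\xi_1}\ve\rho(t)&=\dot\rho(s)\exp\frac{\xi_2(t-s)}\ve+\int_s^t\lambda(r)\exp\frac{\xi_2(t-r)}\ve\,dr.\label{exit}
\end{align}

\begin{proof}
Let $\rho$ be the signed distance to the face, continued slightly beyond $x_0$. Put $\bn=\nabla\rho$, $S=D^2\rho$ and $\lambda(t,x,v)=\bn\cdot f+Sv\cdot v$. Let $t_k$ be the first time at which another constraint is active, or $t_0$ if that is earlier. We work on $[0,t_k]$, as long as $u=u_k$ is close to $\bar u$; the estimates will show that it stays so.

Let $p=\dot u-\dot\rho\,\bn$. Since $S\bn=0$,
\[
\ddot\rho+F=\lambda(t,u,p),\qquad \dot p=f-\lambda(t,u,p)\bn-\dot\rho\,Sp .
\]
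We remove the last term by setting $q=p+\rho Sp$. With $m=u-\rho\bn$, we find
\[
\dot m=q+O(|\rho|),\qquad \dot q=f(t,m)-\lambda(t,m,q)\bn(m)+O(|\rho|).
\]
The pair $(\bar u,\dot{\bar u})$ solves this system without the error terms. Put $A(t)=\int_0^t|\rho|$. Gronwall's lemma and the sign of the pressure give
\[
|m-\bar u|+|q-\dot{\bar u}|\le CA,\qquad \lambda(t,u,p)\ge-C(|\rho|+A).
\]

By \eqref{exit}, an interval on which $\rho>0$ ends with $\dot\rho\ge-CA$. On an interval where $\rho<0$ we have $\ddot\rho=\lambda$, so $\dot\rho\ge-CA$ there too, and $\rho\ge-CA$. As $\ddot\rho$ is bounded on such an interval, $\dot\rho\le C\sqrt A$ on it. Now \eqref{duh} gives, where $\rho>0$,
\[
\rho\le C\ve y(t/\ve)+C\ve^2+C\ve\sqrt A,\qquad |\dot\rho|\le C|y'(t/\ve)|+C\ve+C\sqrt A .
\]
Therefore $A(t)\le C\ve^2+C\int_0^tA$, and $A=O(\ve^2)$.

Thus $|u_k-\bar u|\le C\ve y(t/\ve)+C\ve^2$. By transversality $t_k=t_0-O(\ve^2)$, so $u_k(t_k)=x_0+O(\ve^2)$. Also $\dot u_k(t_k)\to\dot{\bar u}(t_0)$, and Lemma \ref{l:layer} applies.
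\end{proof}

\section{The case of free motion in a polyhedron}

Let $K$ be a convex polyhedron and $f=0$. The Moreau motion $\bar u$ consists of straight segments up to the first time $T^*\le\infty$ at which impacts accumulate. We write $\Delta_k=|u_k-\bar u|+|\dot u_k-\dot{\bar u}|$.

\begin{theorem}\label{t:free}
Let $u_0\in K$ and $v_0$ be arbitrary.

{\rm(i)} If $T<T^*$, then $|u_k-\bar u|\le C\ve$ on $[0,T]$. If $t<T^*$ is not an impact, then $\Delta_k(t)\le\exp(-b/\ve)$ for some $b>0$ and all large $k$.

{\rm(ii)} If $n\le3$ and $T^*<\infty$, then $\dot{\bar u}(T^*-)=0$, the motion $\bar u$ stays at rest after $T^*$, and $u_k\to\bar u$ uniformly on every bounded interval.
\end{theorem}

If only constraints tangent to a vector $v$ are active, then $\nu\cdot v=0$, and so
\begin{equation}\label{gal}
|\dot u_k-v|^2+d^2/\ve^2\quad\text{is nonincreasing}.
\end{equation}
The theorem depends on a lemma in which the exponent is independent of the geometry. This independence will be needed in Section \ref{s:cex}.

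\begin{lemma}\label{l:step}
There is $\theta\in(0,1)$, depending only on $\alpha$, with the following property. Let $0<s<t$ be times without impact, with exactly one impact $t_0$ of $\bar u$ between them. If $b>0$ is small enough, and then $\ve$ is small enough, any solution with $\Delta_k(s)\le\exp(-b/\ve)$ satisfies $\Delta_k(t)\le\exp(-\theta b/\ve)$, and $|u_k-\bar u|\le C\ve$ on $[s,t]$.
\end{lemma}

\begin{proof}
Let $\eta=\exp(-b/\ve)$, $x_0=\bar u(t_0)$ and $v=\dot{\bar u}(t_0-)$. By \eqref{gal}, $\Delta_k\le C\eta/\ve$ as long as no constraint transversal to $v$ is active, hence until $t_0-C\eta/\ve$. Since $|\ddot u_k|\le C/\ve$, the function $U(\tau)=(u_k(t_0+\ve\tau)-x_0)/\ve$ satisfies
\[
|U(0)|+|U'(0)-v|\le\delta:=C\eta/\ve^2 .
\]
It solves \eqref{cone} for the cone $T_K(x_0)$ as long as $\ve\tau$ is small. Put $\Delta=U-\bar U$, with $\bar U=\tau v_T+yv_N$ as in Lemma \ref{l:layer}.

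Choose $\tau_1\ge1$ such that $\tau_1\nu_i\cdot v_T<-1$ whenever $\nu_i\cdot v_T<0$. On $(0,\tau_1]$, \eqref{nu} gives
\[
|\Delta''|\le C\bigl(|\Delta'|+|\Delta|+\min(1,|\Delta|/\tau)\bigr).
\]
As $|\Delta|\le\delta+\tau\sup_{[0,\tau]}|\Delta'|$, Gronwall's lemma yields $|\Delta|+|\Delta'|\le C\sqrt\delta$ there.

For $\tau\ge\tau_1$, and while $|\Delta|\le1$, the projection of $U$ is within distance $1$ of $\tau v_T$, so $\nu(U)\cdot v_T=0$. Thus $\nu(U)\cdot\bar U'=y'\,\nu(U)\cdot v_N$, and \eqref{nu} gives
\[
|\Delta''|\le2\alpha|\Delta'|+\bigl(1+8\alpha|y'|/y\bigr)|\Delta| .
\]
Hence $|\Delta|+|\Delta'|\le C\sqrt\delta\exp(\Lambda\tau)$, where $\Lambda\ge1$ depends only on $\alpha$.

At $\tau=b/(4\Lambda\ve)$ this bound is $C\ve^{-1}\exp(-b/4\ve)$, and $y+|y'|\le C\exp(\xi_1b/8\Lambda\ve)$. So at that time $\Delta_k+d/\ve\le\exp(-2\theta b/\ve)$, with $\theta=|\xi_1|/20\Lambda$. We reach $t$ by \eqref{gal} with $v_T$.
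\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Before the first impact, \eqref{gal} shows that $u_k=\bar u$. The proof of Lemma \ref{l:step} applies to that impact with no initial error, and (i) follows by induction.

Let $n\le3$ and $T^*<\infty$. The impulses lie in the normal cones, so $\zeta\cdot\dot{\bar u}$ is monotone just before $T^*$ and controls the variation of $\dot{\bar u}$. Hence $v=\dot{\bar u}(T^*-)$ exists.

If $v\neq0$, only constraints tangent to $v$ are met just before $T^*$. The motion is then the product of a uniform motion and of a motion in a convex cone of dimension at most two. In such a cone there are at most two impacts: one on a side and one at the vertex. This is a contradiction, so $v=0$.

Finally, the energy of $u_k$ does not increase, so after any time $s<T^*$ without impact we have $|\dot u_k|\le|\dot{\bar u}(s)|+o(1)$. Letting $s\to T^*$ proves (ii).
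\end{proof}

\section{The counterexamples}\label{s:cex}

In all three examples, the first impact takes place at a smooth point, as the conjectures require.

\begin{proposition}\label{t:plane}
Let $\alpha\ge1$, $u_0=(0,-1)$ and $v_0=(1,1)$. In each of the following cases, every limit reaches the vertex at $t=1$, where Moreau's rule prescribes the velocity $0$, and leaves it with a nonzero velocity.

{\rm(i)} $K=\{x_1\le0,\ x_1+x_2\le0\}$ and $f=(6t-2,0)$; the vertex is reached from the interior.

{\rm(ii)} $K=\{x_2\le x_1\le0\}$ and $f=(1-v_2,\sin^2v_1)$; the vertex is reached by sliding with zero pressure.
\end{proposition}

\begin{proof}
Write $u_k=(x_1,x_2)$, and let $t_e$ be the end of the first interval on which $x_1>0$.

(i) For $t\le1$ we have $x_2=t-1$. By \eqref{duh}, $t_e\to0$ and $t_e/\ve\to\infty$. By \eqref{exit}, $-C\ve\le\dot x_1(t_e)\le0$. Afterwards
\[
x_1=\dot x_1(t_e)(t-t_e)+(t-t_e)^2(t+2t_e-1).
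\]
So the limit is $(t^3-t^2,t-1)$, and it arrives with the velocity $(1,1)\in N_K(0)$. But $x_1$ returns to $0$ at the time $1-2t_e+O(\ve)$, which precedes $1$ by much more than $\ve$. By \eqref{duh}, $x_1(1)=o(\ve)$ and $\dot x_1(1)=o(1)$. Lemma \ref{l:layer}, with $v=(0,1)$, gives $\dot u(1+)=(-1/2,1/2)$.

(ii) Let $\sigma=\dot x_2-1=\int_0^t\sin^2\dot x_1$, so that the normal force is $-\sigma$. On $[0,t_e]$ the bound on $D$ gives $\sigma=O(\ve)$, and then \eqref{duh} gives $\dot x_1=y'(t/\ve)+O(\ve^2)$. It follows from \eqref{duh} and \eqref{exit} that
\[
t_e\to0,\qquad t_e/\ve\to\infty,\qquad \dot x_1(t_e)=O(\ve^2),\qquad \sigma(t_e)\sim c_0\ve,
\]
where $c_0=\int_0^\infty\sin^2y'>0$. Afterwards $\ddot x_1=-\sigma$, so $\sigma\sim c_0\ve$ and $x_1=-c_0\ve t^2/2+o(\ve)$. The limit is $(0,t-1)$, and it arrives with the velocity $(0,1)\in N_K(0)$. The point $u_k$ strikes the second side at a time $t_k\to1$.

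The limit $U$ of $u_k(t_k+\ve\tau)/\ve$ solves \eqref{cone} in $K$, with $U(0)=-(c_0/2)(1,1)$ and $U'(0)=(0,1)$. Since $d$ is convex, $d''+2\alpha d'+d\ge0$. Thus $d'-\xi_1d>0$, and $U$ never returns to $K$. It enters $N_K(0)$ with nonzero angular momentum. There the force is central and $|U|=d$ is bounded, so $U$ crosses this cone in finite time, as in \cite{PS01}. It then follows the first side with a constant tangential velocity $(0,-s)$, $s>0$, while $d$ and $d'$ tend to $0$. Lemma \ref{l:follow} and \eqref{stab} give $\dot u(1+)=(0,-s)$.
\end{proof}

The last example uses an inelastic collapse, a phenomenon known from granular media \cite{MY}. The penalty interrupts the collapse and leaves an error much larger than $\ve$.

\begin{theorem}\label{t:four}
For every $\alpha\ge1$ and $n\ge4$, there are a convex polyhedron in $\R^n$ and initial data such that, with $f=0$, some limit violates Moreau's rule.
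\end{theorem}

\begin{proof}
It suffices to treat $n=4$ and to take a product. We put the origin of time at the collapse.

\emph{Step 1: a self-similar motion.} Let $\cC=\{Z\in\R^3:|Z_1|,|Z_2|\le\beta Z_3\}$. Let $\omega$ be the angle between consecutive edges, and let $c_1=\beta^2/(1+\beta^2)$ be the scalar product of consecutive normals.

Suppose that a point leaves an edge along a face, at an angle $\psi$ with the direction of the apex. It meets the next edge at the angle $\psi+\omega$, and its distance to the apex is multiplied by $\sin\psi/\sin(\psi+\omega)$. Moreau's rule keeps the velocity along that edge and multiplies the other component by $c_1$. For small $\beta$, the equation $\tan\psi=c_1\tan(\psi+\omega)$ has a root $\psi\in(0,\omega)$, and $\psi=O(c_1\omega)$. For this root, each stage multiplies the speed and the duration by
\[
q=\frac{\cos(\psi+\omega)}{\cos\psi}<1,\qquad \kappa=\frac{\sin\psi}{q\sin(\psi+\omega)} .
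\]
As $\beta\to0$, we have $q\to1$ and $\kappa\to0$. We fix $\beta$ so that $\kappa<\min(q,\theta)$, with $\theta$ as in Lemma \ref{l:step}, and so that any two vectors of $\cC$ have a nonnegative scalar product.

We obtain a Moreau motion $\bar Z(t)$, $t<0$, with $\bar Z(\kappa t)=\kappa qO\bar Z(t)$, where $O$ is a quarter turn. We may assume that $-1$ is not an impact. Let $Z_k$ be the penalized motion which starts on $\bar Z$ slightly before $-1$, with an outward normal vector added to its velocity. It is unique: it never returns to $\cC$, as above, and the equation is locally Lipschitz outside $\cC$.

\emph{Step 2: the state at $t=0$.} The function $Z^j(t)=(\kappa qO)^{-j}Z_k(\kappa^jt)$ solves the penalized equation with the parameter $\ve_j=\ve\kappa^{-j}$. Fix $b$ small, and then $\ve_*$ small. By Theorem \ref{t:free}, the error of $Z^0$ at time $-1$ is at most $\exp(-b/\ve)$. Suppose that the error of $Z^j$ is at most $\exp(-b/\ve_j)$, with $\ve_j\le\ve_*$. By Lemma \ref{l:step}, that of $Z^{j+1}$ is at most
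\[
(\kappa q)^{-1}\exp(-\theta b/\ve_j)\le\exp(-b/\ve_{j+1}),
\]
because $\kappa<\theta$.

Take $\ve=\ve_*\kappa^j$ with $j\to\infty$. Then $Z^j$ has the fixed parameter $\ve_*$, and at time $-1$ its data are bounded and its speed is bounded from below. Its energy does not increase, and decays at most at the exponential rate $4\alpha/\ve_*$. So, with $\delta=q^j$ and along a subsequence,
\[
Z_k(0)=\ve\delta(A+o(1)),\qquad \dot Z_k(0)=\delta(B+o(1)),\qquad \ve\ll\delta\to0,
\]
where $A\notin\cC$ or $B\ne0$.

\emph{Step 3: transfer of the error.} For $\chi$ interior to $\cC$, let
\[
K_1=\{(Z,x_4):Z\in\cC,\ x_4\le\chi\cdot Z\},\qquad h=(-\chi,1).
\]
Let $Q$ be the orthogonal projection on $h^\perp$, let $e_4$ be the last basis vector, and put $v=Qe_4=Q(\chi,0)$. Since $\chi\cdot\cC\ge0$, the function $u_k=(Z_k(t),t)$ solves the penalized equation in $K_1$ for $t\le0$.

For $t=\ve\delta\sigma$ with $\sigma\ge0$ bounded, we have $u_k/\ve\delta\to X=(A,\sigma)$. By \eqref{pen} and dominated convergence,
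\[
\frac{\dot u_k-e_4}\delta\longrightarrow(B,0)-2\alpha\int_0^\sigma(\nu(X)\cdot e_4)\,\nu(X)\,d\sigma .
\]
The integrand vanishes for $\sigma<\chi\cdot P_\cC A$. For larger $\sigma$, we have $X-P_{K_1}X=(Y,0)+\mu h$, where $\mu>0$ and
\[
Y=(1-P_\cC)(A+\mu\chi),\qquad \sigma=\mu+\chi\cdot P_\cC(A+\mu\chi),\qquad d^2=\mu^2+|Y-\mu\chi|^2 .
\]
Note that $1\le d\sigma/d\mu\le1+|\chi|^2$. Once $\mu|\chi|\ge C$, where $C$ depends on $A$ and on the direction of $\chi$, the point $A+\mu\chi$ is interior to $\cC$ and $Y=0$. From then on only the new face is active. So $Q\dot u_k$ is constant and the normal motion decays exponentially. For bounded $t\ge0$, we obtain
\begin{equation}\label{line}
u_k(t)=tv+\delta t\,\Gamma+o(\delta),\qquad \Gamma=Q(B-2\alpha G,0),\qquad G=\int\frac{\mu Y}{d^2}\,d\sigma .
\end{equation}

We choose $\chi$ so that $\Gamma$ is not parallel to $v$, that is, so that $B-2\alpha G$ is not parallel to $\chi$. If $A\in\cC$, then $G=0$ and $B\neq0$, and the choice is clear. Otherwise $Y_0=(1-P_\cC)A\ne0$. We fix a direction of $\chi$ not parallel to $Y_0$, and we let $|\chi|\to0$. On the range $\mu\le C/|\chi|$ we have $Y=Y_0+O(\mu|\chi|)$ and $\mu^2\le d^2\le\mu^2+C$. Hence $G=\lambda Y_0+O(1)$ with $\lambda\to\infty$, and a small $\chi$ will do.

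\emph{Step 4: a corner which is missed.} Let $p$ be the unit vector along the component of $\Gamma$ orthogonal to $v$. Put
\[
h_\pm=\cos(\pi/8)\,v/|v|\pm\sin(\pi/8)\,p,\qquad K=K_1\cap\{x:h_\pm\cdot(x-Lv)\le0\}.
\]
We take $L$ so large that the two new faces are not met for $t\le0$. The limit reaches $Lv$ at time $L$ with the velocity $v$. This vector is a positive combination of $h_+$ and $h_-$, so Moreau's rule prescribes rest.

By \eqref{line}, however, $u_k$ first meets the face $h_+$, at a distance of order $\delta\gg\ve$ from the face $h_-$. Apply Lemma \ref{l:layer} to the polyhedron without the face $h_-$. When that face becomes active, after a time of order $\delta$, we have $d=o(\ve)$, and the velocity tends to $v_1=v-(v\cdot h_+)h_+$, for which $v_1\cdot h_->0$. We have $h_\pm\perp h$ and $h_+\cdot h_->0$. So a second application of Lemma \ref{l:layer} gives
\[
\dot u(L+)=v_1-(v_1\cdot h_-)h_- .
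\]
This vector is not zero, since its scalar product with $h_+$ is negative.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal00} P.~Ballard, The dynamics of discrete mechanical systems with perfect unilateral constraints, \emph{Arch. Ration. Mech. Anal.} 154 (2000), 199--274.

\bibitem{BV} F.~Bernicot and J.~Venel, Existence of solutions for second-order differential inclusions involving proximal normal cones, arXiv:1006.2292.

\bibitem{BP83} G.~Buttazzo and D.~Percivale, On the approximation of the elastic bounce problem on Riemannian manifolds, \emph{J. Differential Equations} 47 (1983), 227--245.

\bibitem{Fed} H.~Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.

\bibitem{GT} C.~S.~G\"unt\"urk and N.~T.~Thao, Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements, arXiv:1901.07516.

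\bibitem{McG} R.~McGehee, Triple collision in the collinear three-body problem, \emph{Invent. Math.} 27 (1974), 191--227.

\bibitem{MY} S.~McNamara and W.~R.~Young, Inelastic collapse and clumping in a one-dimensional granular medium, \emph{Phys. Fluids A} 4 (1992), 496--504.

\bibitem{Mes} R.~Meshulam, On products of contractions, \emph{Discrete Math.} 154 (1996), 307--310.

\bibitem{Mor83} J.-J.~Moreau, Liaisons unilat\'erales sans frottement et chocs in\'elastiques, \emph{C. R. Acad. Sci. Paris S\'er. II} 296 (1983), 1473--1476.

\bibitem{Pao04} L.~Paoli, Probl\`emes de vibro-impact: \'etude de la d\'ependance par rapport aux donn\'ees, \emph{C. R. Math. Acad. Sci. Paris} 339 (2004), 27--32.

\bibitem{Pao05} L.~Paoli, An existence result for non-smooth vibro-impact problems, \emph{J. Differential Equations} 211 (2005), 247--281.

\bibitem{PS93} L.~Paoli and M.~Schatzman, Mouvement \`a un nombre fini de degr\'es de libert\'e avec contraintes unilat\'erales: cas avec perte d'\'energie, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 27 (1993), 673--717.

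\bibitem{PS01} L.~Paoli and M.~Schatzman, Penalty approximation for non smooth constraints in vibroimpact, \emph{J. Differential Equations} 177 (2001), 375--418; arXiv:math/0004054.

\bibitem{PS02} L.~Paoli and M.~Schatzman, Penalty approximation for dynamical systems submitted to multiple non-smooth constraints, \emph{Multibody Syst. Dyn.} 8 (2002).

\bibitem{Saks} S.~Saks, \emph{Theory of the integral}, second edition, Warsaw, 1937.

\bibitem{Sch78} M.~Schatzman, A class of nonlinear differential equations of second order in time, \emph{Nonlinear Anal.} 2 (1978), 355--373.

\end{thebibliography}

\end{document}
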